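\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\pt}{\mathrm{pt}}

\title[A short proof of T-duality for Real circle bundles]
{A short proof of topological T-duality for Real circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Gomi's topological T-duality for Real circle bundles. The two circle bundles lie in a bundle of $3$-spheres whose twisted equivariant $K$-theory is zero, and the duality isomorphism is a connecting homomorphism. T-duality is defined here by a Thom class, following Bunke and Schick. An example shows that this is necessary: if one keeps only the cohomological relations in the original statement, then uniqueness and the module isomorphism both fail, although the $K$-groups remain isomorphic as abelian groups.
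\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The variant $K_\pm$}

Let $X$ be a space with $\Z/2$-action, and let $\tilde{I} = [-1,1]$ carry the reflection. Besides the equivariant $K$-theory twisted by a class $h \in H^3_{\Z/2}(X;\Z)$, one has the groups
$$
K^{h+n}_\pm(X) = K^{h+n+1}_{\Z/2}(X \times \tilde{I}, X \times \partial\tilde{I}),
$$
whose untwisted form goes back to Witten \cite{W} and to Atiyah and Hopkins \cite{A-H}. In \cite{G}, Gomi extended the topological T-duality of \cite{BEM,B-S} to circle bundles with real structure, where it exchanges $K_{\Z/2}$ and $K_\pm$. The purpose of this paper is to derive his duality from a vanishing theorem.

\subsection{Main theorem}

A \textit{Real circle bundle} is a principal $S^1$-bundle $\pi : E \to X$ with an involution $\tau$ which covers that of $X$ and obeys $\tau(\xi u) = \tau(\xi)u^{-1}$. It has a Chern class $c_1^R(E)$ in the group $H^2_\pm(X)$ recalled in Section \ref{sec:review}. A \textit{pair} $(E,h)$ on $X$ is such a bundle together with a class $h \in H^3_{\Z/2}(E)$. Pairs are \textit{isomorphic} if some isomorphism of Real circle bundles over $X$ carries one class to the other.

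Let $L$ and $\hat{L}$ be the line bundles associated to Real circle bundles $\pi : E \to X$ and $\hat{\pi} : \hat{E} \to X$. Both $E$ and $\hat{E}$ lie in the $3$-sphere bundle $r : S \to X$ of $L \oplus \hat{L}$. A \textit{Thom class} is a class $\theta \in H^3_{\Z/2}(S)$ with $r_*\theta = 1$. As in \cite[Definition 2.9]{B-S}, we say that $(E,h)$ and $(\hat{E},\hat{h})$ are \textit{T-dual} if some Thom class restricts to $h$ on $E$ and to $\hat{h}$ on $\hat{E}$. We write $p$ and $\hat{p}$ for the projections of $E \times_X \hat{E}$ to its factors.

\begin{thm} \label{thm:pair}
The following holds for every space $X$ with $\Z/2$-action.
\begin{itemize}
\item[(a)]
Every pair $(E,h)$ on $X$ has a T-dual $(\hat{E},\hat{h})$, and T-dual pairs satisfy
\begin{equation} \label{eq:relations}
c_1^R(\hat{E}) = \pi_*h, \quad
c_1^R(E) = \hat{\pi}_*\hat{h}, \quad
c_1^R(E) \cup c_1^R(\hat{E}) = 0, \quad
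p^*h = \hat{p}^*\hat{h}.
\end{equation}
\item[(b)]
Any two T-duals of $(E,h)$ are isomorphic.
\item[(c)]
Isomorphic pairs have isomorphic T-duals.
\item[(d)]
If $(E,h)$ and $(\hat{E},\hat{h})$ are T-dual, then so are $(E,h+\pi^*\eta)$ and $(\hat{E},\hat{h}+\hat{\pi}^*\eta)$ for all $\eta \in H^3_{\Z/2}(X)$.
\item[(e)]
Passing to the T-dual is an involution on the set of isomorphism classes of pairs. It is natural in $X$ and commutes with the action of $H^3_{\Z/2}(X)$.
\end{itemize}
\end{thm}

\begin{thm} \label{thm:K}
If $(E,h)$ and $(\hat{E},\hat{h})$ are T-dual pairs on a finite $\Z/2$-CW complex $X$, then there are isomorphisms of graded $K^*_{\Z/2}(X)$-modules
$$
K^{h+*}_{\Z/2}(E) \cong K^{\hat{h}+*-1}_\pm(\hat{E}), \qquad
K^{h+*}_\pm(E) \cong K^{\hat{h}+*-1}_{\Z/2}(\hat{E}).
$$
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{G}, with one correction. There, the dual is constructed from a Thom class, and the $K$-theory isomorphism is proved with that class, but T-duality is \textit{defined} by the relations \eqref{eq:relations} alone. Let us call pairs satisfying \eqref{eq:relations} \textit{weakly T-dual}. Lemma 5.8 of \cite{G} claims that the two notions agree. They do not, and the correction cannot be avoided.

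\begin{thm} \label{thm:weak}
Let $(E,h)$ and $(\hat{E},\hat{h})$ be weakly T-dual pairs on $X$.
\begin{itemize}
\item[(a)]
The pairs are T-dual unless, over some component of $X/\Z_2$, the two Chern classes have finite orders with a common prime factor.
\item[(b)]
If $X$ is a finite $\Z/2$-CW complex, then the module isomorphisms of Theorem \ref{thm:K} exist after localization at any prime. Without localization, they exist as isomorphisms of graded abelian groups.
\item[(c)]
On a suitable finite $\Z/2$-CW complex, there is a pair with two non-isomorphic weak T-duals, and for one of them the module isomorphisms of Theorem \ref{thm:K} do not exist.
\end{itemize}
\end{thm}

Thus, for weak T-duality, parts (b), (c) and (e) of Theorem \ref{thm:pair} and the module statement of Theorem \ref{thm:K} are false. Parts (a) and (d) stay true, the latter because $\pi_*\pi^* = 0$ and $\pi p = \hat{\pi}\hat{p}$. The definition by \eqref{eq:relations} also appears in Baraglia's work \cite{Bar}. Our example is essentially non-equivariant, so it applies to that definition too.

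\subsection{Background of the proof}

The proofs of the $K$-theory isomorphism in \cite{B-S}, in \cite{G}, and in the work of Dove and Schick \cite{D-S2} on actions commuting with the circle share one plan. One defines a transformation by pull-back and push-forward, shows that it commutes with connecting homomorphisms, and evaluates it over an orbit. In \cite{G}, the last step rests on a computation of products in the equivariant $K$-theory of tori of dimension up to three.

We show instead that $K^{\theta+*}_{\Z/2}(S) = 0$. The connecting homomorphism for $(S,E)$ is then bijective. Since $S \setminus E$ is a vector bundle over $\hat{E}$, the Thom isomorphism finishes the proof. No map has to be evaluated on a torus, and no compatibility of push-forwards with exact sequences is needed. We also do without the spectral sequences, the Leray--Hirsch theorem and the computation of a $\mathrm{Pin}^c$ obstruction used in \cite{G}.

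Several ingredients are borrowed. The bundle $S$, the induction on cells, and the proof of uniqueness by gauge transformations are due to Bunke and Schick \cite{B-S}. The decomposition of $S$ as a fiberwise join is used in \cite{D-S1,D-S2}. The idea of removing the orientation twist by a gauge transformation is Gomi's. The vanishing of the $K$-theory of $S^3$ twisted by a generator is classical, see \cite{R}; we are not aware of an earlier proof of T-duality based on it.

\subsection{Outline of the paper}

Section \ref{sec:review} lists the standard facts that we quote. Section \ref{sec:duality} contains the whole proof of Theorems \ref{thm:pair} and \ref{thm:K}. Section \ref{sec:weak} proves Theorem \ref{thm:weak}, and is not used in Section \ref{sec:duality}. No result of \cite{G} is assumed.

\subsection{Convention}

As in \cite{G}, spaces are locally contractible, paracompact and completely regular. We write $\R_0, \C_0$ for the trivial representations of $\Z_2 = \Z/2$, and $\R_1, \C_1$ for the sign representations. The class of $\C_1$ in the representation ring $R(\Z/2)$ is $t$. An underline denotes a product bundle, and $\tilde{S}^1 = \R_1/\Z$ is the circle with the involution $u \mapsto u^{-1}$. Connecting homomorphisms are denoted by $\delta$. Numbered statements of \cite{G} refer to its arXiv version.

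\section{Review of $H_\pm$ and $K_\pm$} \label{sec:review}

\subsection{Equivariant cohomology}

The groups $H^n_{\Z/2}(X)$ and $H^n_\pm(X)$ are the cohomology of the Borel construction of $X$ with coefficients in $\Z$ and in the sign system $\Z(1)$, respectively.

Let $\pi : E \to X$ be a Real circle bundle with associated line bundle $L$. The involution reverses the orientation of the fibers of $L$. Hence $L$ has an orientation class $U \in H^2_\pm(D(L),E)$, whose restriction to the zero section is $c = c_1^R(E)$. The push-forward is defined by $\delta x = \pi^*(\pi_*x) \cup U$. We have the Gysin sequence
$$
\cdots \to H^{n-2}_\pm(X) \overset{c\,\cup}{\longrightarrow}
H^n_{\Z/2}(X) \overset{\pi^*}{\longrightarrow}
H^n_{\Z/2}(E) \overset{\pi_*}{\longrightarrow}
H^{n-1}_\pm(X) \overset{c\,\cup}{\longrightarrow} \cdots,
$$
and the same sequence with $\Z/2$ and $\pm$ interchanged. By a theorem of Kahn \cite{K}, the class $c_1^R$ gives a bijection from the isomorphism classes of Real circle bundles on $X$ to $H^2_\pm(X)$.

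\subsection{Equivariant twisted $K$-theory}

We quote three facts. The first two are in \cite{FHT}, and the third is the projective bundle theorem \cite[\S 3]{Seg}. They hold for the trivial group as well, with $t = 1$.

\begin{itemize}
\item[(K1)]
Ungraded twists on $Y$ are classified by $H^3_{\Z/2}(Y)$. The twisted $K$-groups are $K^*_{\Z/2}(Y)$-modules and form a $2$-periodic equivariant cohomology theory. On $\Z_2 \times Y$, this theory is the ordinary twisted $K$-theory of $Y$. Trivial twists on $Y_1$ and $Y_2$ can be glued by an equivariant line bundle $\mathcal{L}$ on $Y_1 \cap Y_2$. The resulting twist has class $\pm\delta c_1(\mathcal{L})$, and its Mayer--Vietoris sequence contains the map $(a,b) \mapsto a - \mathcal{L}b$.

\item[(K2)]
For an equivariantly oriented real vector bundle $W \to Y$ of rank $d$, there is a Thom isomorphism of $K^*_{\Z/2}(Y)$-modules
$$
K^{h+n}_{\Z/2}(D(W),S(W)) \cong K^{h+W_3(W)+n-d}_{\Z/2}(Y).
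$$
The class $W_3(W) \in H^3_{\Z/2}(Y)$ is natural, and is zero if $W$ is the sum of $\underline{\R}_0$ and an equivariant complex vector bundle.

\item[(K3)]
Let $\Hopf$ be the Hopf bundle on $P = P(\C_0 \oplus \C_1)$. Then $K^1_{\Z/2}(P) = 0$, and $K^0_{\Z/2}(P)$ is free over $R(\Z/2)$ on $1$ and $\Hopf$, with $(\Hopf-1)(\Hopf-t) = 0$.
\end{itemize}

\section{Topological T-duality for Real circle bundles} \label{sec:duality}

\subsection{The sphere bundle}

Given $E$ and $\hat{E}$, let $c, \hat{c}$ be their Chern classes and $U, \hat{U}$ the orientation classes of $L, \hat{L}$. We realize $S$ as the fiberwise boundary of $D = D(L) \times_X D(\hat{L})$, so that
$$
S = N \cup \hat{N}, \qquad
N = E \times_X D(\hat{L}), \qquad
\hat{N} = D(L) \times_X \hat{E}, \qquad
N \cap \hat{N} = E \times_X \hat{E}.
$$
The zero sections $E \subset N$ and $\hat{E} \subset \hat{N}$ are equivariant deformation retracts over $X$.

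The bundle $L \oplus \hat{L}$ is equivariantly oriented by $U \cup \hat{U} \in H^4_{\Z/2}(D,S)$. The \textit{degree} $k = r_*\theta \in H^0_{\Z/2}(X)$ of a class $\theta \in H^3_{\Z/2}(S)$ is defined by $\delta\theta = k\,U \cup \hat{U}$. It can be read off on the fibers after forgetting the action. The Gysin sequence of $S$ contains
\begin{equation} \label{eq:gysin}
0 \to H^3_{\Z/2}(X) \overset{r^*}{\longrightarrow}
H^3_{\Z/2}(S) \overset{r_*}{\longrightarrow}
H^0_{\Z/2}(X) \overset{c\,\cup\,\hat{c}}{\longrightarrow}
H^4_{\Z/2}(X).
\end{equation}

\begin{lem} \label{lem:restriction}
If $\theta$ has degree $k$, then $h = \theta|_E$ and $\hat{h} = \theta|_{\hat{E}}$ satisfy
$$
\pi_*h = k\hat{c}, \qquad \hat{\pi}_*\hat{h} = kc, \qquad
k\,c \cup \hat{c} = 0, \qquad p^*h = \hat{p}^*\hat{h}.
$$
\end{lem}

\begin{proof}
Restrict $\delta\theta = k\,U \cup \hat{U}$ to $(D(L),E)$. There $\hat{U}$ becomes $\pi^*\hat{c}$, which gives the first formula. The second is symmetric, and the third follows from \eqref{eq:gysin}. Both sides of the fourth equal $\theta|_{N \cap \hat{N}}$.
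\end{proof}

The next lemma adapts the proof of \cite[Theorem 2.16]{B-S}; compare \cite[Lemma 5.2]{G}.

\begin{lem} \label{lem:gauge}
Suppose that $\hat{h} \in H^3_{\Z/2}(\hat{E})$ satisfies $\hat{\pi}_*\hat{h} = c$, and that $\eta \in H^3_{\Z/2}(X)$ satisfies $\pi^*\eta = 0$. Then the pairs $(\hat{E},\hat{h})$ and $(\hat{E},\hat{h}+\hat{\pi}^*\eta)$ are isomorphic.
\end{lem}

\begin{proof}
The Gysin sequence of $E$ gives $\eta = c \cup a$ with $a \in H^1_\pm(X)$. The class $a$ is represented by a principal $\Z$-bundle $Q \to X$ with an involution such that $\tau(q+n) = \tau(q)-n$. A partition of unity provides $f : Q \to \R$ with $f(q+n) = f(q)+n$. Then $(f - f\tau)/2$ descends to an equivariant map $\phi : X \to \tilde{S}^1$ with $a = \phi^*\chi$, where $\chi \in H^1_\pm(\tilde{S}^1)$ is the class of the covering $\R_1 \to \tilde{S}^1$. The class $\chi$ vanishes at $1 \in \tilde{S}^1$ and pushes forward to $\pm 1$. Replacing $\chi$ and $\phi$ by their inverses if necessary, we take this sign to be $+$.

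The action $\alpha : \hat{E} \times \tilde{S}^1 \to \hat{E}$ is a map of Real circle bundles covering $\hat{\pi}$. Hence $\alpha^*\hat{h}$ pushes forward to $\hat{\pi}^*c$, and it restricts to $\hat{h}$ on $\hat{E} \times \{1\}$. By the Gysin sequence of the product bundle, these two properties determine it:
$$
\alpha^*\hat{h} = \hat{h} \times 1 + \hat{\pi}^*c \times \chi.
$$
So the automorphism $\xi \mapsto \xi\,\phi(\hat{\pi}(\xi))$ of $\hat{E}$ pulls $\hat{h}$ back to $\hat{h} + \hat{\pi}^*(c \cup a)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:pair}}

For (a), choose $\hat{E}$ with $\hat{c} = \pi_*h$. The Gysin sequence of $E$ shows $c \cup \hat{c} = 0$, so a Thom class $\theta$ exists by \eqref{eq:gysin}. By Lemma \ref{lem:restriction}, $h - \theta|_E$ has zero push-forward, and hence equals $\pi^*\eta$ for some $\eta$. Then $\theta + r^*\eta$ is a Thom class extending $h$, and its restriction to $\hat{E}$ defines a T-dual. The relations \eqref{eq:relations} are Lemma \ref{lem:restriction} with $k = 1$.

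Isomorphisms of Real circle bundles induce isomorphisms of $S$ which preserve degrees. So T-duality is a relation between isomorphism classes, and (c) will follow from (b). Two T-duals of $(E,h)$ have the same Chern class, and we may assume that they are $(\hat{E},\hat{h})$ and $(\hat{E},\hat{h}')$. By \eqref{eq:gysin}, their Thom classes differ by some $r^*\eta$. Restriction to $E$ gives $\pi^*\eta = 0$, and restriction to $\hat{E}$ gives $\hat{h}' = \hat{h} + \hat{\pi}^*\eta$. Now Lemma \ref{lem:gauge} proves (b).

For (d), replace $\theta$ by $\theta + r^*\eta$. Finally, T-duality is preserved by pull-back, and it is symmetric because $U \cup \hat{U} = \hat{U} \cup U$. Together with (a)--(d), this proves (e). \qed

\subsection{Vanishing}

\begin{prop} \label{prop:vanishing}
If $X$ is a finite $\Z/2$-CW complex and $\theta$ is a Thom class, then $K^{\theta+*}_{\Z/2}(S) = 0$ and $K^{\theta+*}_\pm(S) = 0$.
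\end{prop}

\begin{proof}
The second assertion follows from the first for the bases $X \times \tilde{I}$ and $X \times \partial\tilde{I}$. To prove the first, let $X$ be obtained from $X'$ by attaching a cell $O \times D^d$, where $O$ is an orbit. Over this cell, the bundle and the twist are isomorphic to pull-backs from $O$. Therefore
$$
K^{\theta+n}_{\Z/2}(S, S|_{X'}) \cong K^{\theta+n-d}_{\Z/2}(S|_O),
$$
and by induction on the cells we may assume that $X$ is an orbit.

Let $X$ be a fixed point. Then $L$ and $\hat{L}$ are copies of $\C$ with complex conjugation, so that $S = S(\R_0^2 \oplus \R_1^2)$. This is the union of two equivariantly contractible hemispheres with equator
$$
S(\R_0 \oplus \R_1^2) \cong P(\C_0 \oplus \C_1) = P.
$$
Since $H^3_{\Z/2}(\pt) = 0$, a class in $H^3_{\Z/2}(S)$ is determined by its degree. The twist obtained by gluing trivial twists on the hemispheres by $\Hopf$ has degree $\pm 1$. Exchanging the hemispheres if necessary, we may assume that it represents $\theta$. Its Mayer--Vietoris sequence compares $K^{\theta+*}_{\Z/2}(S)$ with the kernel and cokernel of
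$$
K^*_{\Z/2}(\pt) \oplus K^*_{\Z/2}(\pt) \longrightarrow K^*_{\Z/2}(P), \qquad
(a,b) \mapsto a - \Hopf b.
$$
This map is bijective by (K3), so $K^{\theta+*}_{\Z/2}(S) = 0$. For a free orbit, the same argument applies with the trivial group.
\end{proof}

\subsection{The proof of Theorem \ref{thm:K}}

Put $W = L \oplus \underline{\R}_1$. The involution reverses the orientation of each summand, so $W$ is equivariantly oriented. Let $\eta = W_3(W)$. The tautological section of $\pi^*L$ gives $\pi^*L \cong \underline{\R}_0 \oplus \underline{\R}_1$. Hence $\pi^*W \cong \underline{\R}_0 \oplus \underline{\C}_1$, and $\pi^*\eta = 0$.

Let $\theta$ be a Thom class extending $h$ and $\hat{h}$. The pair of spaces $(\hat{N}, N \cap \hat{N})$ consists of the disk and circle bundles of $\hat{\pi}^*L$. Its product with $(\tilde{I},\partial\tilde{I})$ consists of the disk and sphere bundles of $\hat{\pi}^*W$. Thus we have
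\begin{align*}
K^{h+n}_\pm(E)
&\cong K^{\theta+n}_\pm(N) && \text{(homotopy)} \\
&\overset{\delta}{\cong} K^{\theta+n+1}_\pm(S,N) && \text{(Proposition \ref{prop:vanishing})} \\
&\cong K^{\hat{h}+n+2}_{\Z/2}(D(\hat{\pi}^*W),S(\hat{\pi}^*W)) && \text{(excision, definition of $K_\pm$)} \\
&\cong K^{\hat{h}+\hat{\pi}^*\eta+n-1}_{\Z/2}(\hat{E}) && \text{(Thom isomorphism)} \\
&\cong K^{\hat{h}+n-1}_{\Z/2}(\hat{E}). && \text{(Lemma \ref{lem:gauge})}
\end{align*}
Every map of spaces involved lies over $X$, so these are isomorphisms of $K^*_{\Z/2}(X)$-modules. This is the second isomorphism of the theorem. Exchanging the two pairs gives $K^{\hat{h}+n-1}_\pm(\hat{E}) \cong K^{h+n-2}_{\Z/2}(E)$, which is the first by Bott periodicity. \qed

\begin{rem}
The map $\delta$ above is the restriction to $N \cap \hat{N} = E \times_X \hat{E}$, followed by the connecting homomorphism of $(\hat{N}, N \cap \hat{N})$. The latter, followed by the Thom isomorphism, is the definition of $\hat{p}_*$. So our isomorphism is the usual transformation: pull back by $p$, change the twist, and push forward by $\hat{p}$. The same observation shows that the transformation defined on $K^{h+*}_{\Z/2}(E)$ is bijective.
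\end{rem}

\section{Weakly T-dual pairs} \label{sec:weak}

Bunke and Schick show in \cite[\S 2.2]{B-S} that the relations \eqref{eq:relations} determine the dual in real cohomology, by an argument which uses the absence of torsion. We now examine the effect of torsion.

\subsection{The proof of Theorem \ref{thm:weak} (a) and (b)}

We may assume that $X/\Z_2$ is connected, so that degrees are integers. Since $p^*h = \hat{p}^*\hat{h}$, the Mayer--Vietoris sequence for $S = N \cup \hat{N}$ gives a class $\theta$ extending $h$ and $\hat{h}$. By Lemma \ref{lem:restriction}, its degree $k$ satisfies $(k-1)c = (k-1)\hat{c} = 0$. If $c$ or $\hat{c}$ has infinite order, then $k = 1$, and the pairs are T-dual.

Suppose that the orders $m$ and $\hat{m}$ are finite, so that both divide $k-1$. The Gysin sequences provide $a \in H^1_\pm(E)$ and $\hat{a} \in H^1_\pm(\hat{E})$ with $\pi_*a = m$ and $\hat{\pi}_*\hat{a} = \hat{m}$. The Mayer--Vietoris coboundary of $p^*a \cup \hat{p}^*\hat{a}$ vanishes on $E$ and on $\hat{E}$. Restriction to a fiber shows that its degree is $\pm m\hat{m}$. So we can change $k$ by any multiple of $m\hat{m}$. If $m$ and $\hat{m}$ are coprime, we can reach $k = 1$, which proves (a).

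For (b), fix a prime $\ell$. Because $k$ is prime to $m\hat{m}$, we can arrange that $k = 2j+1$ is positive and prime to $\ell$. In the proof of Proposition \ref{prop:vanishing}, the gluing bundle is now $\Hopf^k$. By (K3),
$$
\Hopf^k = 1 + \rho(\Hopf-1), \qquad
\rho = 1 + t + \cdots + t^{k-1} = (j+1) + jt.
$$
Since $\rho \cdot ((j+1) - jt) = k$, the element $\rho$ is a unit after localization at $\ell$, and then $\{1,\Hopf^k\}$ is a basis. Hence Proposition \ref{prop:vanishing} holds after localization. So does Theorem \ref{thm:K}, whose other steps use only \eqref{eq:relations}. Finally, the $K$-groups are finitely generated, by induction on the cells of $X$. Two finitely generated abelian groups are isomorphic if their localizations at all primes are. \qed

\subsection{Example}

To prove Theorem \ref{thm:weak} (c), we take $X = \Z_2 \times B$ for a finite complex $B$. Real circle bundles on $X$ are then principal circle bundles on $B$, and all our theories reduce to ordinary cohomology and twisted $K$-theory. So we work on $B$.

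Let $M = S^1 \cup D^2$, with the disk attached by $z \mapsto z^3$, and let $M'$ be a second copy of $M$. Put
$$
Z = S^1 \times M' \times S^2, \qquad
B = M \cup_{S^1} Z \subset M \times M' \times S^2,
$$
where $S^1$ is identified with $S^1 \times \pt \times \pt$. Then $\pi_1(B) = (\Z/3)^2$, so $H^1(B) = 0$. Let $s \in H^1(S^1)$ be the standard generator. Let $x, x' \in H^1(B;\Z/3)$ be pulled back from generators on $M$ and $M'$, with $x|_{S^1} = s \bmod 3$. Using the integral Bockstein $\beta$, we define
$$
\nu = \beta(x' \cup x) \in H^3(B).
$$
We have $\nu|_M = 0$ and $\nu|_Z = \beta x' \cup s \neq 0$.

Define $E$ as follows. Over $Z$ it is $Z \times S^1$, and we write $y$ for the generator of $H^1$ of the fiber. Over $M$ it is obtained from $T^2 = E|_{S^1}$ by attaching $D^2 \times S^1$ along $f(z,u) = (z^3,zu)$. Its Chern class is $\pm\beta x$. Since $Z$ retracts onto $S^1$, a cohomology class on $B$ or $E$ amounts to two classes, over $M$ and over $Z$, which agree over $S^1$. For $j = 0,1$, let $h_j \in H^3(E)$ be zero over $M$ and $\beta x' \cup (y+js)$ over $Z$. Then $\pi_*h_j = \pm\beta x'$ and $h_1 = h_0 + \pi^*\nu$. Let $(\hat{E},\hat{h})$ be T-dual to $(E,h_0)$.

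\begin{lem} \label{lem:non_unique}
The pair $(\hat{E},\hat{h}+\hat{\pi}^*\nu)$ is weakly T-dual to $(E,h_0)$, and is not isomorphic to $(\hat{E},\hat{h})$.
\end{lem}

\begin{proof}
On $E \times_B \hat{E}$, both $\beta x$ and $\beta x'$ vanish. So $x$ and $x'$ lift to integral classes there, and so does their product. Hence $\nu$ pulls back to zero, and adding $\hat{\pi}^*\nu$ to $\hat{h}$ preserves \eqref{eq:relations}.

As $H^1(B) = 0$, the Gysin sequence gives $\hat{\pi}^*\nu \neq 0$. For the same reason, every automorphism of $\hat{E}$ is homotopic to the identity, and therefore fixes $\hat{h}$.
\end{proof}

\begin{rem}
The class $\mu = \hat{\pi}^*\nu$ is a counterexample to \cite[Lemma 5.3]{G}, on which Lemma 5.8 there depends. The equation $\hat{p}^*\mu = 0$ does give $\mu = \hat{\pi}^*c \cup a$ for a class $a$ on $\hat{E}$, but $a$ need not come from the base.
\end{rem}

By Theorem \ref{thm:pair} (d), the pair in Lemma \ref{lem:non_unique} is T-dual to $(E,h_1)$. In view of Theorem \ref{thm:K}, the following lemma completes the proof of Theorem \ref{thm:weak} (c).

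\begin{lem}
The graded $K^*(B)$-modules $K^{h_0+*}(E)$ and $K^{h_1+*}(E)$ are not isomorphic.
\end{lem}

\begin{proof}
Put $A = S^1 \times \pt \times S^2 \subset Z$. We now let $s$ and $y$ denote the $K^1$-classes of the two circle coordinates, and $e$ the Bott class of $S^2$. Then $K^*(E|_A)$ is the exterior algebra on $s$ and $y$ over $\Z[e]/(e^2)$.

Choose a twist $\sigma$ on $M' \times S^1$ with class $\beta x' \cup y$, trivialized on $\pt \times S^1$. Pull it back to $E|_Z$ by the map $(z,\xi,\zeta,u) \mapsto (\xi,z^ju)$, and extend it by the trivial twist over $M$. This twist represents $h_j$ and is trivialized over $A$. We compute the image $\Lambda_j$ of the restriction $K^{h_j+*}(E) \to K^*(E|_A)$.

First, $M' \times S^1$ is $3$-dimensional. The only differential in its twisted Atiyah--Hirzebruch spectral sequence sends $1$ to $\pm\beta x' \cup y$, of order three (see \cite{R}). So the restriction $K^{\sigma+*}(M' \times S^1) \to K^*(S^1)$ has finite kernel, and its image is spanned by $3$ and $y$. Using $z^ju$ as the fiber coordinate, the K\"unneth formula shows that $K^{h_j+*}(E|_Z) \to K^*(E|_A)$ has finite kernel, and that its image is the $K^*(A)$-submodule generated by $3$ and $y+js$.

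Second, a class on $T^2$ extends to $E|_M$ exactly when its pull-back by $f$ extends to $D^2 \times S^1$. We have $f^*s = 3[z]$, $f^*y = [z]+[u]$ and $f^*(sy) = 3[z][u]$. So the image of $K^*(E|_M) \to K^*(T^2)$ is spanned by $1$ and $3y-s$. The kernel is finite, because the reduced cohomology of $M$ is finite.

Now apply the Mayer--Vietoris sequence for $B = M \cup Z$. Since the restriction from $E|_Z$ to $T^2$ has finite cokernel, $\Lambda_j$ is the quotient of $K^{h_j+*}(E)$ by its torsion. It consists of those elements of the submodule generated by $3$ and $y+js$ whose $e$-free part lies in the span of $1$ and $3y-s$. This gives the following bases over $\Z$:
$$
\Lambda_j^0 : \ 3,\ 3e,\ esy, \qquad\qquad
\Lambda_j^1 : \ 9y-3s,\ 3es,\ e(y+js).
$$

The classes $e$ and $es$ on $Z$ vanish on $S^1$, and hence extend to $B$. They act on $\Lambda_j$ with
$$
e \cdot \Lambda_j^1 = \Z v, \quad v = e(9y-3s), \qquad\qquad
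es \cdot \Lambda_j^0 = \Z w, \quad w = 3es.
$$
So an isomorphism of graded modules $\Lambda_0 \to \Lambda_1$ must send $v$ to $\pm v$ and $w$ to $\pm w$. On the other hand,
$$
v = 9e(y+js) - (1+3j)w.
$$
As $w$ belongs to the basis, $v + nw \in 9\Lambda_j$ holds if and only if $n \equiv 1+3j \pmod 9$. Thus $v + w \in 9\Lambda_0$, while neither $v+w$ nor $v-w$ lies in $9\Lambda_1$. No such isomorphism exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A-H}
M.~Atiyah and M.~Hopkins,
\textit{A variant of $K$-theory: $K_\pm$}.
Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308, Cambridge Univ. Press, 2004, 5--17.

\bibitem{Bar}
D.~Baraglia,
\textit{Topological T-duality for general circle bundles}.
arXiv:1105.0290.

\bibitem{BEM}
P.~Bouwknegt, J.~Evslin and V.~Mathai,
\textit{T-duality: topology change from H-flux}.
Comm. Math. Phys. 249 (2004), 383--415.

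\bibitem{B-S}
U.~Bunke and T.~Schick,
\textit{On the topology of T-duality}.
Rev. Math. Phys. 17 (2005), 77--112. arXiv:math/0405132.

\bibitem{D-S1}
T.~Dove and T.~Schick,
\textit{A new approach to topological T-duality for principal torus bundles}.
arXiv:2104.05984.

\bibitem{D-S2}
T.~Dove and T.~Schick,
\textit{Equivariant topological T-duality}.
arXiv:2310.06064.

\bibitem{FHT}
D.~S.~Freed, M.~J.~Hopkins and C.~Teleman,
\textit{Loop groups and twisted $K$-theory I}.
J. Topol. 4 (2011), 737--798.

\bibitem{G}
K.~Gomi,
\textit{A variant of $K$-theory and topological T-duality for Real circle bundles}.
Comm. Math. Phys. 334 (2015), 923--975. arXiv:1310.8446.

\bibitem{K}
B.~Kahn,
\textit{Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel R\'eel}.
Comm. Algebra 15 (1987), 695--711.

\bibitem{R}
J.~Rosenberg,
\textit{Continuous-trace algebras from the bundle theoretic point of view}.
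J. Austral. Math. Soc. Ser. A 47 (1989), 368--381.

\bibitem{Seg}
G.~Segal,
\textit{Equivariant $K$-theory}.
Inst. Hautes \'Etudes Sci. Publ. Math. 34 (1968), 129--151.

\bibitem{W}
E.~Witten,
\textit{D-branes and $K$-theory}.
J. High Energy Phys. 1998, no. 12, 019.

\end{thebibliography}

\end{document}
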